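\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cl}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\algbox}[1]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}#1\end{minipage}}\end{center}}

\title{A $9/4$-Approximation for Weighted Stochastic Matching\\ in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic matching problem, each edge of a weighted graph exists independently with a known probability. Edges are probed one at a time, a probed edge that exists must join the matching, and vertex $v$ tolerates at most $t_v$ probes. The goal is to compete with the best adaptive probing strategy. We prove three results.
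\begin{itemize}
\item There is a $9/4$-approximation on general graphs, for all patience values. The best previous factors were $2.53$ when every $t_v\ge2$, and $3.224$ without this assumption.
\item As the smallest patience grows, the factor improves to $2/(1+\ee^{-2})<1.762$. Without patience constraints this holds even against the maximum-weight matching of the realized graph, where the best previous factor was $1.869$.
\item The problem is APX-hard, already on bipartite graphs of maximum degree five.
\end{itemize}
\end{abstract}

\section{Introduction}

Chen et al.~\cite{CIKMR} introduced stochastic matching as a model of kidney exchange and online dating. In both settings a possible match can only be checked by trying it, a successful trial is binding, and each participant agrees to a limited number of trials. Bansal et al.~\cite{BGLMNR} gave the first constant-factor algorithms for the weighted problem: a $4$-approximation for general graphs and a $3$-approximation for bipartite graphs.

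The bipartite factor has since dropped to about $1.724$~\cite{DGM}. General graphs have lagged behind. The best factor known for them is $1/0.395\approx2.53$, due to Pollner et al.~\cite{PRSW}, and it requires every vertex to have patience at least two (see the discussion in~\cite{DGM}). If unit patience is allowed, the best factor we know of is $3.224$~\cite{BCNSX}. Our main result improves on both.

\begin{thm}\label{th:main}
Weighted stochastic matching on general graphs, with arbitrary patience values, has a polynomial-time $9/4$-approximation algorithm.
\end{thm}

We use a linear program in which each vertex has a distribution over lists of edges to probe, and the two endpoints of an edge agree on the probability of probing it. A vertex that follows its own list never violates its own constraints. This is the source of the good bipartite bounds, where one side follows lists and the other side only receives probes. In a general graph a vertex may be needed in both roles, and once it has received probes it may lack the patience to finish its list.

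We let a vertex follow its list only while it is still untouched. A random set of \emph{early} vertices do so, and the edges are served in three ways.
\begin{itemize}
\item An edge with one early endpoint is probed from the list of that endpoint.
\item An early vertex whose list left it unmatched can receive probes from later lists.
\item Edges with no early endpoint are probed at the end, in random order.
\end{itemize}
The main difficulty is that common neighbors can make the endpoints of an edge negatively correlated. A decoupling inequality (Lemma~\ref{lem:ineq}) reduces the analysis to a single vertex.

\paragraph{Large Patience.} When patience is plentiful, every vertex can play both roles, and a short argument gives a factor below $2$.

\begin{thm}\label{th:large}
Let $T\ge2$, and suppose that every vertex $v$ has $t_v\ge T$ or $t_v\ge\deg(v)$. Then a polynomial-time algorithm obtains a $\frac{1+\ee^{-2}}2-O\big(\sqrt{(\log T)/T}\big)$ fraction of the optimum. If $t_v\ge\deg(v)$ for all $v$, it obtains a $\frac{1+\ee^{-2}}2>0.567$ fraction of the expected weight of a maximum-weight matching in the realized graph.
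\end{thm}

The second statement concerns the weighted query-commit problem on general graphs. The best previous fraction for it was $0.535$~\cite{MM}.

\paragraph{Hardness.} Bansal et al.\ asked whether stochastic matching is NP-complete. We show that the weighted problem is NP-hard even to approximate.

\begin{thm}\label{th:hard}
For some $\varepsilon>0$, it is NP-hard to approximate the value of the optimal strategy within a factor $1+\varepsilon$. This holds on bipartite graphs of maximum degree five in which one side has unit patience and the other side is unconstrained. Hence the problem has no PTAS unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{thm}

\subsection{Related Work.}

For general graphs, the factor $4$ of~\cite{BGLMNR} was lowered to $3.709$~\cite{AGM} and $3.224$~\cite{BCNSX}, and then, for patience at least two, to $2.62$~\cite{BGMMS} and $2.53$~\cite{PRSW}. All of these papers round the linear program of~\cite{BGLMNR}. In the unweighted case the greedy algorithm is a $2$-approximation~\cite{Ada}. Without patience constraints, the known fractions of the realized optimum are $0.698$ for weighted bipartite graphs~\cite{PT}, $0.573$ for unweighted general graphs~\cite{CTT}, and $8/15$~\cite{FTWWZ} and then $0.535$~\cite{MM} for weighted general graphs. MacRury and Ma~\cite{MM} obtain the constant $(1+\ee^{-2})/2$ for vertex-arrival contention resolution on bipartite graphs, and approach it as the odd girth grows. NP-hardness was known for a multi-round variant~\cite{CIKMR} and for variants in which a probe also chooses a price or an action~\cite{PRSW,DGM}.

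We borrow several tools. Linear programs over probing lists, rounded with simulated probes, are due to Borodin and MacRury~\cite{BM} and Brubach et al.~\cite{BGMS}. They build on work without patience constraints~\cite{CTT,GKS}, and Derakhshan, Ghasemi and MacRury~\cite{DGM} use them with patience on both sides of a bipartite graph. We impose the list constraints at every vertex. Random bipartition and probing edges in random order both appear in~\cite{BGLMNR}. Exponential attenuation comes from Lee and Singla~\cite{LS} and was applied to matchings in~\cite{PRSW}. Poisson tails govern the timeouts in~\cite{BGMMS,DGM}, as they do here. Letting vertices propose in random order goes back to randomized greedy matching~\cite{ADFS}.

\subsection{Preliminaries.}

The input is a simple graph $G=(V,E)$ with weights $w_e\ge0$, probabilities $p_e\in(0,1]$ and integer patience values $t_v\ge1$. Write $\partial(v)$ for the set of edges at $v$. A vertex is \emph{available} if it is unmatched and fewer than $t_v$ of its edges have been probed. An edge may be probed once, and only while both endpoints are available. Let $\opt$ be the expected weight obtained by the best adaptive strategy. An $\alpha$-approximation obtains expected weight at least $\opt/\alpha$. The expected weight obtained by any strategy is $\sum_e w_ep_e\Pr[e\text{ is probed}]$.

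For an integer $n\ge1$ and a real $\mu\ge0$, let
\[
T_n(\mu)=\Pr\big[\Poi(\min\{\mu,n\})>n\big]+(\mu-n)^+ .
\]
This function is increasing and convex in $\mu$. Indeed, its derivative is $\Pr[\Poi(\mu)=n]$ on $[0,n]$, which is increasing there, and is $1$ afterwards.

\begin{lem}\label{lem:hoeff}
If $S$ is a sum of independent Bernoulli variables with $\E[S]\le\mu$, then $\Pr[S>n]\le T_n(\mu)$.
\end{lem}
\begin{proof}
We may assume $\E[S]=\mu$. Hoeffding~\cite[Theorem 4]{Hoe} proved that if $S$ has $N$ terms and $\mu\le n\le N$, then $\Pr[S>n]\le\Pr[\mathrm{Bin}(N,\mu/N)>n]$. Adding terms that are identically zero and letting $N\to\infty$ settles the case $\mu\le n$. If $\mu>n$, keep each success independently with probability $n/\mu$. The new sum has mean $n$, and it differs from $S$ with probability at most $\mu-n$.
\end{proof}

\section{Stochastic Matching}\label{sec:main}

A \emph{list} at $v$ is a sequence $\sigma=(e_1,\dots,e_k)$ of distinct edges of $\partial(v)$ with $0\le k\le t_v$. A \emph{run} of $\sigma$ tries these edges in order and stops at the first success. It reaches $e_i$ with probability $r^\sigma_{e_i}=\prod_{j<i}(1-p_{e_j})$, and we set $r^\sigma_e=0$ for $e\notin\sigma$. Let $P_v$ be the convex hull of the vectors $r^\sigma$. Our relaxation is
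\begin{equation}\label{LP}
\text{maximize }\sum_{e\in E}w_ep_ey_e\qquad\text{subject to}\qquad (y_e)_{e\in\partial(v)}\in P_v\quad\forall v\in V. \tag{LP}
\end{equation}

\begin{cl}\label{cl:lp}
The value of \eqref{LP} is at least $\opt$. If $t_v\ge\deg(v)$ for all $v$, it is at least the expected maximum weight of a matching in the realized graph. In polynomial time we can find an optimal solution $y$ and, for each $v$, a distribution $\mathcal D_v$ over lists whose run reaches each $e\in\partial(v)$ with probability $y_e$.
\end{cl}
\begin{proof}
Fix a deterministic optimal strategy, a vertex $v$, and the states of all edges outside $\partial(v)$. Let $\sigma$ be the sequence of edges at $v$ that the strategy probes when all of $\partial(v)$ is absent. Whatever the states in $\partial(v)$ are, its probes at $v$ form a run of $\sigma$. Averaging shows that its probing probabilities are feasible.

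Next consider maximizing $\sum_e c_er^\sigma_e$ over lists at $v$. Edges with $c_e\le0$ can be dropped. Exchanging adjacent edges shows that the others should appear in decreasing order of $c_e/p_e$, and a dynamic program then selects the best $t_v$ or fewer. So we can optimize over $P_v$. By~\cite{GLS} we can therefore separate over $P_v$, solve \eqref{LP}, and write a point of $P_v$ as a convex combination of polynomially many vectors $r^\sigma$.

If $t_v\ge\deg(v)$, the maximum above is the expectation of the largest $(c_e/p_e)^+$ over the existing edges at $v$. Let $p_ey^*_e$ be the probability that $e$ lies in a maximum-weight realized matching, with ties broken in a fixed way. Then $\sum_{e\in\partial(v)}c_ey^*_e$ is at most that expectation for every $c$, so $y^*$ is feasible.
\end{proof}

Fix such a solution, discard the edges with $y_e=0$, and put $x_e=p_ey_e$. A run has at most one success and reaches at most $t_v$ edges, so $\sum_{e\in\partial(v)}x_e\le1$ and $\sum_{e\in\partial(v)}y_e\le t_v$. To prove Theorem~\ref{th:main}, it suffices to probe every edge $e$ with probability at least $\frac49y_e$.

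\paragraph{Runs and attempts.} In our algorithms a vertex $z$ runs a list drawn from $\mathcal D_z$. At some of the edges it reaches, it makes an \emph{attempt} on the other endpoint. An attempt becomes a probe if both endpoints are available. Whenever $z$ reaches an edge $e$ and does not probe it, it tosses a private coin of bias $p_e$ instead. The run stops at the first success, real or simulated.

Random times chosen beforehand will ensure that at most one endpoint may probe any given edge. We may therefore imagine that an independent outcome is drawn in advance for each edge and each of its endpoints. So the runs are independent of each other and of the times, and the run of $z$ reaches $e$ with probability $y_e$.

\subsection{A Single Vertex}

We classify the attempts on a vertex as \emph{fatal} or \emph{mild}. All successful attempts are fatal. We also declare some failures fatal, so that the mild attempts fit into $t_v-1$ units of patience.

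\begin{lem}\label{lem:split}
For each vertex $v$ we can efficiently write $y_e=\kappa_{v,e}+f_{v,e}$ for $e\in\partial(v)$, with $\kappa_{v,e}\ge x_e$ and $f_{v,e}\ge0$, so that
\[
\sum_e\kappa_{v,e}\le1,\qquad\sum_ef_{v,e}\le t_v-1,\qquad\sum_ef_{v,e}(1+\kappa_{v,e})\le t_v-1+\tfrac14 .
\]
\end{lem}
\begin{proof}
We omit the index $v$. Write $y_e=y'_e+y''_e$, where $y''_e$ is the probability that the run of $v$ reaches $e$ in position $t$. The run fails $t$ times with probability $\epsilon=\sum_ey''_e(1-p_e)$, and so $\sum_ex_e+\epsilon\le1$. Count the failures of the run, and add one if it succeeds before position $t$. This count is at most $t-1$, except that it equals $t$ if the run fails $t$ times. Taking expectations,
\begin{equation}\label{eq:count}
\sum_ey_e(1-p_e)+\sum_ey'_ep_e\le t-1+\epsilon .
\end{equation}
Choose $\gamma_e\in[0,y_e(1-p_e)]$ with $\sum_e\gamma_e=\epsilon$ greedily, in decreasing order of $p_e$. Set $\kappa_e=x_e+\gamma_e$ and $f_e=y_e(1-p_e)-\gamma_e$. The first two claims follow.

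At most one edge has $f_e\gamma_e>0$, so $\sum_ef_e\gamma_e\le\frac14$. The greedy choice maximizes $\sum_e\gamma_ep_e$, and $y''_e(1-p_e)$ is a competing choice. Hence
\[
\sum_ef_ex_e\le\sum_ef_ep_e\le\sum_ey'_e(1-p_e)p_e\le\sum_ey'_ep_e .
\]
Together with \eqref{eq:count}, these two bounds give the third claim.
\end{proof}

In the analysis, a failed attempt on $v$ along $e$ is independently declared fatal with probability $\gamma_e/(y_e(1-p_e))$. So an attempt is fatal with probability $\kappa_{v,e}/y_e$, and otherwise it is mild. Call $v$ \emph{safe} if no attempt on it has been fatal and at most $t_v-1$ have been mild. A safe vertex that has not run a list is available.

For $0\le\lambda\le1$ define
\[
c(\lambda)=\ee^\lambda-1-\lambda,\qquad\qquad\Psi(\lambda)=\sup_{n\ge1}\,T_n\big(n\lambda+c(\lambda)/4\big).
\]

\begin{lem}\label{lem:one}
Let $e\in\partial(v)$ and $0\le\lambda\le1$. Suppose that each edge $g\in\partial(v)\setminus\{e\}$ independently carries one attempt on $v$ with probability $\pi_gy_g$, and none otherwise, where
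\[
\pi_g\le\frac{1-\ee^{-\lambda\kappa_{v,g}}}{\kappa_{v,g}} .
\]
Then $v$ is safe after these attempts with probability at least $\ee^{-\lambda(1-\kappa_{v,e})}\big(1-\Psi(\lambda)\big)$.
\end{lem}
\begin{proof}
No attempt is fatal with probability $\prod_g(1-\pi_g\kappa_g)\ge\ee^{-\lambda(1-\kappa_e)}$. Given this event the edges remain independent, and $g$ carries a mild attempt with probability
\[
\frac{\pi_gf_g}{1-\pi_g\kappa_g}\le f_g\,\frac{\ee^{\lambda\kappa_g}-1}{\kappa_g}\le f_g\big(\lambda+c(\lambda)\kappa_g\big).
\]
The last step compares power series, using $\kappa_g\le1$. Since $c(\lambda)\le\lambda$, Lemma~\ref{lem:split} bounds the sum of these probabilities by
\[
\big(\lambda-c(\lambda)\big)\sum_gf_g+c(\lambda)\sum_gf_g(1+\kappa_g)\le(t_v-1)\lambda+c(\lambda)/4 .
\]
Now apply Lemma~\ref{lem:hoeff} with $n=t_v-1$. If $t_v=1$, there are no mild attempts.
\end{proof}

Let $\psi$ be the piecewise linear function with $\psi(0)=0$ and the values in the second row below.
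\begin{center}\small
\begin{tabular}{l|ccccccccc}
$\lambda$&.1&.2&.3&.4&.5&.6&.7&.8&.985\\\hline
$\psi(\lambda)$&.005&.019&.040&.068&.102&.141&.186&.245&.5\\\hline
largest term&.0048&.0184&.0397&.0678&.1017&.1405&.1858&.2445&.4844\\
attained at $n=$&1&1&1&1&1&1&2&2&4
\end{tabular}
\end{center}

\begin{lem}\label{lem:psi}
$\Psi\le\psi$ on $[0,0.985]$.
\end{lem}
\begin{proof}
The function $\Psi$ is convex, being a supremum of convex functions, and $\Psi(0)=0$. So it suffices to check the nine tabulated points. Put $\mu=n\lambda+c(\lambda)/4$ and $t=n+1$.

If $\lambda\le0.8$, then $\mu\le\min\{n,\lambda t\}$. Summing a geometric series and using Stirling's bound,
\[
T_n(\mu)\le\Pr[\Poi(\lambda t)\ge t]\le\frac{(\lambda\ee^{1-\lambda})^t}{(1-\lambda)\sqrt{2\pi t}} .
\]
The right side decreases in $t$, and at $t=25$ it is below $\psi(\lambda)$ at each tabulated $\lambda\le 0.8$. This covers $n\ge24$. If $\lambda=0.985$ and $n\ge12$, then $\mu\le n$, so $T_n(\mu)\le\frac12$ because $n$ is a median of $\Poi(n)$.

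Finitely many terms $T_n(\mu)$ remain, and each is an explicit finite sum. The last two rows of the table give the largest of them for each $\lambda$, to four decimals.
\end{proof}

\subsection{Weighted Stochastic Matching: General Graphs}

Set $\beta=0.36$ and $\lambda(s)=0.425+0.8s$. Each vertex $v$ draws an independent uniform time $\tau_v\in[0,1]$. It is \emph{early} if $\tau_v<\beta$ and \emph{late} otherwise. An early vertex is \emph{leading} if $\tau_v<0.2$ and \emph{trailing} otherwise. The \emph{last edge} of a nonempty run is the last edge that it reaches.

\algbox{
\begin{enumerate}
\item In increasing order of $\tau_z$, each early vertex $z$ runs a list drawn from $\mathcal D_z$. When the run reaches $e=(z,v)$:
\begin{enumerate}
\item If $v$ is late, make an attempt with probability $\exp(-\tau_z\kappa_{v,e})$.
\item If $z$ is trailing and $v$ is leading, make an attempt with probability $\beta$ if $e$ was the last edge of the run of $v$, and with probability $1$ otherwise.
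\item In all other cases, make no attempt.
\end{enumerate}
\item Each edge $e=(u,v)$ with two late endpoints draws an independent uniform $s_e\in[0,1]$. Consider those with $s_e\le0.7$ in increasing order of $s_e$. Make an attempt along $e$ with probability $y_e\exp\big(-\lambda(s_e)(\kappa_{u,e}+\kappa_{v,e})\big)$.
\end{enumerate}}

An attempt in Step 2 counts as an attempt on both endpoints. It becomes a probe if both are available, and its outcome is the state of the edge whether or not that state is observed. No early vertex receives an attempt before its own run, so it stays available until that run stops.

Fix an edge $e=(u,v)$. We bound the probability of three disjoint ways of probing it.

\paragraph{One early endpoint.}

\begin{lem}\label{lem:A}
The edge $e$ is probed in Step 1(a) with probability at least
\[
y_e\cdot2(1-\beta)\int_0^\beta\ee^{-s}\big(1-\Psi(s)\big)\dd s .
\]
\end{lem}
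\begin{proof}
Suppose that $v$ is late and $\tau_u=s<\beta$. Then $u$ makes an attempt along $e$ with probability $y_e\ee^{-s\kappa_{v,e}}$. Independently, every other edge $g$ at $v$ carries an attempt before time $s$ with probability $y_g\int_0^s\ee^{-r\kappa_{v,g}}\dd r$. So Lemma~\ref{lem:one} applies with $\lambda=s$, and $e$ is probed with probability at least $y_e\ee^{-s}(1-\Psi(s))$. Integrate over $s$ and add the symmetric case.
\end{proof}

\paragraph{Two early endpoints.} A leading vertex is of use as a receiver when its last edge goes to another early vertex. Conditioning on this makes an attempt along that edge more likely. The coin of bias $\beta$ in Step 1(b) cancels the effect exactly.

\begin{lem}\label{lem:B}
The edge $e$ is probed in Step 1(b) with probability at least
\[
y_e\cdot2\cdot0.2\,\beta\int_0^{0.16}\big(1-s-\Psi(1-\beta+s)\big)\dd s .
\]
\end{lem}
\begin{proof}
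Suppose that $u$ is leading and $\tau_v=0.2+s$ with $0\le s<0.16$. Condition on the run of $u$. Let $(u,z^*)$ be its last edge, and let $W$ be the set of other endpoints of the edges reached before it. Those edges all failed, and $|W|\le t_u-1$. Define an event $F$ as follows.
\begin{itemize}
\item If $z^*=v$, then $F$ is the event that the coin for $e$ in Step 1(b) permits an attempt.
\item If $z^*\ne v$, then $F$ is the event that $z^*$ is early.
\item If the run is empty, then $F$ is the sure event and $W=\emptyset$.
\end{itemize}
In each case $\Pr[F]\ge\beta$. Given $F$, the only real probes in the run of $u$ are failed probes to late vertices of $W$.

Given $F$, each edge $g=(z,u)$ other than $e$ independently carries an attempt on $u$ before time $\tau_v$ with probability $sy_g$. This is clear for $z\ne z^*$, and for $z=z^*$ the probability is $(s/\beta)\cdot y_g\cdot\beta$. So some attempt is fatal with probability at most $s\sum_g\kappa_{u,g}\le s$.

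For $z\ne u,v$, let $S_z$ indicate that either $z$ is a late vertex of $W$, or $z$ makes a mild attempt on $u$ before time $\tau_v$. These indicators are independent, and their sum has mean at most $(t_u-1)(1-\beta+s)$. By Lemma~\ref{lem:hoeff}, the sum exceeds $t_u-1$ with probability at most $\Psi(1-\beta+s)$. (For $t_u=1$ the sum is zero.)

If neither bad event occurs, then $u$ is available at time $\tau_v$. The run of $v$ independently reaches $e$ with probability $y_e$, and given $F$ it then makes an attempt. Multiply by the probability $0.2$ that $u$ is leading, integrate over $s$, and add the symmetric case.
\end{proof}

\paragraph{Two late endpoints.} Here both endpoints must be safe. The next inequality lets us treat them as independent, at the price of slightly more attempts.

\begin{lem}\label{lem:ineq}
Let $\rho=0.412$ and $\eta=0.8$. If $a,a'\in[0,1]$, $0\le b\le0.7a$ and $0\le b'\le0.7a'$, then
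\[
\beta(1-a-a')^++(1-\beta)(1-b)(1-b')\ \ge\ (1-\rho a-\eta b)(1-\rho a'-\eta b').
\]
\end{lem}
\begin{proof}
Both sides are affine in each of $b$ and $b'$. So we may take $b=ha$ and $b'=h'a'$ with $h,h'\in\{0,0.7\}$. Put $k=\rho+\eta h$ and $A=k-\beta-(1-\beta)h$, and define $k'$ and $A'$ in the same way. Thus $(k,A)$ is $(0.412,0.052)$ or $(0.972,0.164)$.

If $a+a'\le1$, the left side minus the right side equals $Aa+A'a'-Caa'$, where $C=kk'-(1-\beta)hh'$. By Cauchy--Schwarz, $Aa+A'a'\ge(\sqrt A+\sqrt{A'})^2aa'$. It remains to check $(\sqrt A+\sqrt{A'})^2\ge C$:
\[
\begin{array}{c|ccc}
\{h,h'\}&\{0,0\}&\{0,0.7\}&\{0.7,0.7\}\\\hline
(\sqrt A+\sqrt{A'})^2&0.208&0.40069\ldots&0.656\\
C&0.169744&0.400464&0.631184
\end{array}
\]
If $a+a'\ge1$, the claim reads $1-\beta\ge\frac{1-ka}{1-ha}\cdot\frac{1-k'a'}{1-h'a'}$. Since $h\le k<1$ and $h'\le k'<1$, the two fractions are positive and decreasing in $a$ and $a'$. So the claim follows from the case $a+a'=1$.
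\end{proof}

\begin{lem}\label{lem:C}
The edge $e$ is probed in Step 2 with probability at least
\[
y_e\cdot(1-\beta)^2\int_0^{0.7}\ee^{-2\lambda(s)}\big(1-\Psi(\lambda(s))\big)^2\dd s .
\]
\end{lem}
\begin{proof}
Condition on $u$ and $v$ being late and on $s_e=s\le0.7$. Consider the attempts on $u$ and $v$ made before $e$ is considered. Those involving different vertices $z\ne u,v$ are independent.

Fix $z$, and write $g=(z,u)$ and $\kappa=\kappa_{u,g}$. Let $q$ and $r$ be the probabilities that $g$ carries such an attempt, given that $z$ is early and late respectively. Then
\begin{equation}\label{eq:qr}
q=y_g\,\frac{1-\ee^{-\beta\kappa}}{\beta\kappa},\qquad\qquad r\le y_g\int_0^s\ee^{-\kappa\lambda(\xi)}\dd\xi .
\end{equation}
Since $q\ge y_g\ee^{-\beta\kappa}$ and $\lambda(\xi)\ge\beta$, we have $r\le0.7q$. If $g$ is not an edge, put $q=r=0$. Define $q'$ and $r'$ likewise for $(z,v)$. Given that $z$ is late, the attempts along $(z,u)$ and $(z,v)$ are independent.

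Replace the attempts involving $z$ by two \emph{independent} attempts, one on $u$ with probability $\rho q+\eta r$ and one on $v$ with probability $\rho q'+\eta r'$. Keep the probability that an attempt is fatal unchanged. We claim that this does not increase the probability that $u$ and $v$ are both safe.

To see this, fix the attempts involving all other vertices, and their types. We may assume that these leave $u$ and $v$ safe. One more attempt along $g$ then makes $u$ unsafe with some probability $\theta\in\{\kappa/y_g,1\}$. Define $\theta'$ likewise for $v$, and put
\[
a=\theta q,\qquad b=\theta r,\qquad a'=\theta'q',\qquad b'=\theta'r'.
\]
Use the union bound when $z$ is early and independence when $z$ is late. This shows that, before the replacement, both vertices stay safe with probability at least the left side of Lemma~\ref{lem:ineq}. After the replacement the probability equals the right side, which proves the claim.

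Make this replacement for every $z$ in turn. Now $u$ and $v$ are independent, and we check the hypothesis of Lemma~\ref{lem:one}. The ratio $(1-\ee^{-0.425\kappa})/(1-\ee^{-\beta\kappa})$ decreases in $\kappa$, and at $\kappa=1$ it exceeds $1.145>\rho/\beta$. Also $\lambda'(\xi)=\eta$. So \eqref{eq:qr} gives
\[
\frac{\rho q+\eta r}{y_g}\le\frac{1-\ee^{-0.425\kappa}}\kappa+\frac{\ee^{-0.425\kappa}-\ee^{-\lambda(s)\kappa}}\kappa=\frac{1-\ee^{-\lambda(s)\kappa}}\kappa .
\]
Lemma~\ref{lem:one} therefore applies to each endpoint with $\lambda=\lambda(s)\le0.985$. Both are safe with probability at least
\[
\ee^{-\lambda(2-\kappa_{u,e}-\kappa_{v,e})}\big(1-\Psi(\lambda)\big)^2 .
\]
Multiply by the probability $y_e\ee^{-\lambda(\kappa_{u,e}+\kappa_{v,e})}$ of an attempt along $e$, and integrate over $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:psi} we may replace $\Psi$ by $\psi$ in Lemmas~\ref{lem:A}, \ref{lem:B} and~\ref{lem:C}. The resulting integrals are elementary:
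\begin{align*}
1.28\int_0^{0.36}\ee^{-s}\big(1-\psi(s)\big)\dd s&\ \ge\ 1.28\cdot0.29669\ >\ 0.3797,\\
0.144\int_0^{0.16}\big(1-s-\psi(0.64+s)\big)\dd s&\ =\ 0.144\cdot0.1153\ >\ 0.0166,\\
0.512\int_{0.425}^{0.985}\ee^{-2\lambda}\big(1-\psi(\lambda)\big)^2\dd\lambda&\ \ge\ 0.512\cdot0.0961\ >\ 0.0492 .
\end{align*}
Their sum exceeds $0.4455>4/9$. So each edge $e$ is probed with probability at least $\frac49y_e$, and Claim~\ref{cl:lp} completes the proof.
\end{proof}

\section{Stochastic Matching with Large Patience}\label{sec:large}

In this section every vertex runs its list. Let $\delta\in[0,1)$ be a parameter.

\algbox{
\begin{enumerate}
\item Each vertex $z$ draws an independent uniform time $\tau_z\in[0,1]$.
\item In increasing order of $\tau_z$, each vertex $z$ runs a list drawn from $\mathcal D_z$. When the run reaches $e=(z,v)$ with $\tau_v>\tau_z$, make an attempt with probability $(1-\delta)\exp(-2\tau_zx_e)$. Make no attempts on earlier vertices.
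\end{enumerate}}

The exponent is twice the usual one. This lets the AM--GM inequality absorb the correlation caused by triangles.

\begin{proof}[Proof of Theorem~\ref{th:large}]
Fix $e=(u,v)$ and condition on $\tau_u=s<\tau_v$. With probability $(1-\delta)y_e\ee^{-2sx_e}$, the vertex $u$ makes an attempt along $e$. Condition on this event, and on the list and the run of $u$.

For $z\ne u,v$, write $x=x_{zu}$ and $x'=x_{zv}$, with value zero for non-edges. The probability that $z$ makes no successful attempt on $u$ or $v$ before time $s$ is at least
\[
1-\int_0^s\big(x\ee^{-2rx}+x'\ee^{-2rx'}\big)\dd r=\frac{\ee^{-2sx}+\ee^{-2sx'}}2\ge\ee^{-s(x+x')}.
\]
These events are independent over $z$, so they all hold with probability at least $\ee^{-2s(1-x_e)}$. In that case $u$ and $v$ are unmatched when the run of $u$ reaches $e$.

Next count the earlier attempts that involve $u$. Each neighbor $z$ independently contributes at most one. It makes an attempt on $u$ with probability at most $(1-\delta)sy_{zu}$. If it is on the list of $u$, it receives one with probability at most $(1-\delta)(1-s)$. So the count has mean at most $(1-\delta)t_u$. By the Chernoff bound, it reaches $t_u$ with probability at most $\ee^{-\delta^2t_u/2}$. If $t_u\ge\deg(u)$, it never does. The same bounds hold for $v$, which has only received attempts.

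Integrating over $s$ and adding the symmetric case,
\begin{align*}
\Pr[e\text{ is probed}]&\ge(1-\delta)y_e\int_0^12(1-s)\big(\ee^{-2s}-2\ee^{-\delta^2T/2}\big)\dd s\\
&=(1-\delta)y_e\Big(\frac{1+\ee^{-2}}2-2\ee^{-\delta^2T/2}\Big).
\end{align*}
Take $\delta=\sqrt{(\ln T)/T}$. If no vertex is constrained, the error term is absent and we take $\delta=0$. Both statements now follow from Claim~\ref{cl:lp}.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

The reduction uses the fact that a strategy must choose the order in which it learns things. Let $H$ be a cubic graph on $h$ vertices, and let $\mathrm{vc}$ be the size of its minimum vertex cover. For some $\varepsilon_0\in(0,1)$, it is NP-hard to estimate $\mathrm{vc}$ within an additive error of $\varepsilon_0h$~\cite{AK}.

Following Karp~\cite{Karp}, form a digraph $D$ with an arc $(v_{\rm in},v_{\rm out})$ for each vertex $v$ of $H$, and arcs $(u_{\rm out},v_{\rm in})$ and $(v_{\rm out},u_{\rm in})$ for each edge $(u,v)$. It has $N=2h$ nodes and $m=4h$ arcs, and each node meets four arcs. A minimum feedback arc set may be taken to use only arcs of the first kind, and it is then a minimum vertex cover. So the largest acyclic subgraph of $D$ has $M=4h-\mathrm{vc}$ arcs.

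\paragraph{The instance.} Fix a small constant $\delta>0$. For each node $i$, create a vertex $a_i$ of patience $5$ and a vertex $b_i$ of patience $1$. For each arc $(i,j)$, create a vertex $c_{ij}$ of patience $1$. The edges are as follows, where the \emph{value} of probing $e$ is $w_ep_e$.
\begin{center}
\begin{tabular}{l|ccc}
edge&probability&weight&value\\\hline
gate $i$: $(a_i,b_i)$&$1/2$&$4/\delta$&$2/\delta$\\
tail edge $(c_{ij},a_i)$&$\delta$&$2/\delta$&$2$\\
head edge $(c_{ij},a_j)$&$\delta^2$&$1/\delta^2$&$1$
\end{tabular}
\end{center}
The graph is bipartite, and each $a_i$ has degree five.

\begin{lem}\label{lem:red}
Let $X=2N/\delta+5m/4+M/4$. Then $X-40\delta h\le\opt\le X$.
\end{lem}
\begin{proof}
For the upper bound, fix any strategy. Call a probe of a tail edge at $a_i$ \emph{premature} if gate $i$ is still unprobed, and let $Z_i$ be the number of such probes. One of them succeeds with probability exactly $\delta\,\E[Z_i]$, and then gate $i$ is never probed. So gate $i$ and these probes together have expected value at most
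\[
\frac2\delta\big(1-\delta\,\E[Z_i]\big)+2\,\E[Z_i]=\frac2\delta .
\]

Let $Y_{ij}$ be the value of the probe at $c_{ij}$, taken to be zero if there is none or it is premature. Then $Y_{ij}=2$ is possible only if gate $i$ is absent. Consider the first probe of gate $i$, gate $j$, or an edge at $c_{ij}$. At that moment the states of both gates are independent of the history.
\begin{itemize}
\item If this probe is at $c_{ij}$, or never occurs, then $Y_{ij}\le1$.
\item If it is gate $i$, the conditional mean of $Y_{ij}$ is at most $\frac12\cdot2+\frac12\cdot1=\frac32$.
\item If it is gate $j$, then with probability $\frac12$ it succeeds. Only the tail edge then remains, and the conditional mean is at most $1$. Otherwise the mean is at most $\frac32$. Overall it is at most $\frac54$.
\end{itemize}
Hence $\E[Y_{ij}]\le\frac54+\frac14\Pr[\text{gate $i$ is probed while gate $j$ is unprobed}]$. In every execution, the arcs $(i,j)$ with this property form an acyclic subgraph. Summing over nodes and arcs gives $\opt\le X$.

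For the lower bound, order the nodes so that $M$ arcs point forward. For each node $j$ in this order, plan the following probes.
\begin{enumerate}
\item Probe the head edge of each forward arc $(i,j)$ whose gate $i$ was present.
\item Probe gate $j$.
\item If gate $j$ is absent, probe the tail edges of all arcs leaving $j$. If it is present, probe the head edge of each backward arc $(j,i)$ whose gate $i$ was absent.
\end{enumerate}
Skip any illegal probe, and toss a fair coin in place of a skipped gate. At most one probe is planned at each $c_{ij}$. Its expected value is $\frac32$ for a forward arc and $\frac54$ for a backward arc, so the plan has value $X$.

A planned probe is skipped only if its endpoint $a_i$ was matched by an edge other than its gate. For a gate this has probability at most $4\delta^2$, since only head edges precede it. For any other probe it has probability at most $3\delta$, whatever the states of the gates. The total loss is at most $8\delta N+6\delta m=40\delta h$.
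\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
We have $X=4h/\delta+6h-\mathrm{vc}/4$. Take a rational $\delta\le\varepsilon_0/400$. By Lemma~\ref{lem:red}, $\opt=O(h/\delta)$ and $\opt$ is within $\varepsilon_0h/10$ of $X$. So for a small enough constant $\varepsilon$, a $(1+\varepsilon)$-approximation of $\opt$ determines $\mathrm{vc}$ to within $\varepsilon_0h$.

All weights are bounded by a constant, so the expected weight of a polynomial-time strategy can be estimated by simulation. A PTAS would therefore imply $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{proof}

\section{Final Remarks}

The natural target for general graphs is a factor of $2$ for all patience values, matching the unweighted bound of~\cite{Ada}. We do not reach it. Theorem~\ref{th:large} passes it when all patience values are large, but for small values we could not adequately bound the loss from vertices that run out of patience partway through their own lists. Our algorithms do not improve the bipartite bound of~\cite{DGM}, and they do not cover the matching-probing model treated in~\cite{BGLMNR}. Theorem~\ref{th:hard} rules out a PTAS, but it leaves open both the best achievable constant and the complexity of the unweighted problem.

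\end{document}
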